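# How many differential codes are needed to realise the dual of a functional code?

Claude

*Autonomous unpublished manuscript*

## Introduction

On a curve, the dual of a functional code is a differential code. On a surface several differential codes may be required, and the realisation theorem of Couvreur's thesis [C1] gives conditions under which finitely many suffice. We study the question that this theorem leaves open: *how many are needed, when neither the divisor nor the dimension is restricted?*

### History of the problem

**Codes on surfaces.** Differential codes on surfaces are constructed in [C1] and [C2], where it is shown that they can be strictly smaller than the dual code. Theorem III.4.1 of [C1] writes $C_L(\Delta,G)^\perp$ as a sum of differential codes when the surface is a complete intersection and $G$ is a multiple of the hyperplane class. Both hypotheses are removed in [C3, Theorem 5.1].

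These proofs realise one word at a time, so they bound the number of summands only by $\dim C_L(\Delta,G)^\perp$. Question 4 of [C1] asks for an estimate in terms of the geometry of the surface. Two summands suffice for the usual codes on $\mathbf P^1\times\mathbf P^1$ [C1], and Barraud [Ba] gives a similar decomposition on Hirzebruch surfaces.

**Codes in higher dimension.** Grant, Massman and Srimathy [GMS] construct differential codes in any dimension $d$ by means of Grothendieck residues. They ask whether $d$ of their codes always suffice.

### Presentation of the results

Let $X$ be a smooth projective geometrically integral variety of dimension $d\ge2$ over $\mathbf F_q$, and put $\overline X=X\times\overline{\mathbf F}_q$. Let $s(\Delta,G)$ be the least number of differential codes whose sum is $C_L(\Delta,G)^\perp$. Since $X$ has finitely many rational points, we let the field grow and define
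$$\sigma_X(n)=\max s(\Delta,G).$$
The maximum runs over all finite extensions $k/\mathbf F_q$, all sums $\Delta$ of at most $n$ distinct points of $X(k)$, and **all** divisors $G$ over $k$ avoiding $\Delta$. Constants implied by $O$ and $\asymp$ depend only on $X$.

**Theorem A** (Optimal realisation). *If $\overline X$ is a Mori dream space, then*
$$\sigma_X(n)\asymp n^{1-1/d}.$$

This covers toric varieties, flag varieties, del Pezzo surfaces and all varieties of geometric Picard number one. No positivity is required of $G$. One would like the same bound on every variety, but it is false.

**Theorem B** (Linear growth). *Let $S$ be a surface such that $\overline S$ carries a nef divisor which is not semiample. Then $\sigma_S(n)\asymp n$.*

*More precisely, there is $\varepsilon>0$ with the following property. For every large $n$, there are a cycle $\Delta$ of at most $n$ points and a very ample $G$ such that $\dim C_L(\Delta,G)^\perp\ge\varepsilon n$, while every differential code associated with $\Delta$ and $G$ has dimension at most one.*

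**Corollary C.**

1. *If the nef cone of a surface $\overline S$ is rational polyhedral, then $\sigma_S(n)\asymp\sqrt n$ when every nef divisor is semiample, and $\sigma_S(n)\asymp n$ otherwise.*
2. *In every positive characteristic and every dimension $d\ge2$, there is a rational variety $X$ with $\sigma_X(n)\asymp n$.*

All these obstructions disappear after a single blow-up, which does not change the functional code.

**Theorem D** (Realisation by one code). *For any $X,\Delta,G$, there is a closed point $Z$ outside $\Delta$ with the following property. On the blow-up $\pi:\widetilde X\to X_k$ at $Z$, there are effective divisors $\widetilde D_1,\dots,\widetilde D_d$ whose scheme-theoretic intersection is exactly $\Delta$ and such that*
$$C_{L,X}(\Delta,G)^\perp=C_{\Omega,\widetilde X}(\Delta,\widetilde D_1,\dots,\widetilde D_d,\pi^*G).$$

We do not determine $\sigma_X$ for every variety. The conclusion describes what remains open for surfaces.

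### Origin of the methods

The idea of lifting a form from a smooth curve through $\Delta$ is Couvreur's [C1, C3]. Section 3 uses the classical duality between generators and socles, together with a weak form of Macaulay's growth inequality. The exponent $1-1/d$ is familiar from bounds on the number of generators of an ideal of colength $n$ [Be]. The fan of Section 4 refines the chamber decomposition of Hu and Keel [HK]. The examples in Corollary C rest on a surface of Totaro [To]. Theorem D uses the residual intersections of the Cayley–Bacharach theorem [DGO], which Hansen [Han] applied to codes.

## 1. Context and notations

Throughout, $k$ is a finite extension of $\mathbf F_q$ and $\Delta=P_1+\dots+P_n$ is a sum of distinct points of $X(k)$, which we also regard as a set. Divisors used for evaluation are moved off $\Delta$ within their linear equivalence class.

As in [C1], $\Omega^d(F)$ is the sheaf of $d$-forms with $(\omega)\ge F$, and $L(F)$ is the Riemann–Roch space, of dimension $h^0(F)$. We abbreviate
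$$A(F)=C_L(\Delta,F)=\mathrm{ev}_\Delta\,L(F),\qquad B(F)=A(F)^\perp .$$
The componentwise product of words is written $*$. The product of two spaces is the span of the products of their elements. Thus
$$A(E)*A(F)\subseteq A(F+E),\qquad A(E)*B(F+E)\subseteq B(F).\tag{1}$$

We use the following known results.

* **Duality on curves** [St, II.2.8]. On a smooth projective curve, $C_L(\Delta,F)^\perp$ consists of the residues at $\Delta$ of the global sections of $\Omega^1(F-\Delta)$.
* **Fujita vanishing** [Fu]. Given a divisor $F$ and an ample divisor $H$, we have $H^i(F+mH+N)=0$ for all $i>0$ and all nef $N$, once $m$ is large. By Castelnuovo–Mumford regularity, $mH+N$ is also very ample for all nef $N$, once $m$ is large.
* **Mori dream spaces** ([HK], and [Ok, §2] for arbitrary characteristic). On such a space, the ring $\bigoplus_{\lambda\in\Lambda}L(\lambda)$ is finitely generated for every finitely generated group $\Lambda$ of divisors. This is the only property we need. Over $\overline{\mathbf F}_q$, numerically trivial classes are torsion, so a smooth projective surface is a Mori dream space exactly when its nef cone is spanned by finitely many semiample classes.

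**Lemma 1.1.** *For every divisor $F$, there are effective divisors $D_1,\dots,D_{d-1}$ over $k$ whose scheme-theoretic intersection is a smooth geometrically integral curve $\Gamma\supset\Delta$, such that $L(F)\to H^0(\Gamma,F)$ is onto.*

*Proof.* Let $Y\subseteq X_k$ be smooth, projective and geometrically integral, of dimension at least two, and containing $\Delta$. By [Po, Theorem 1.2], $Y$ has smooth hypersurface sections through $\Delta$ in every large degree $m$. They are geometrically connected, and $H^1(Y,\mathcal O_Y(F)(-m))=0$ for large $m$ [Har, III.7.8–7.9]. Apply this $d-1$ times, starting from $X_k$. ∎

## 2. On the notion of differential code

**Definition 2.1.** A tuple $(D_1,\dots,D_d)$ of divisors is *admissible* if the following conditions hold.

* The divisors $D_1,\dots,D_{d-1}$ are effective and cut out a smooth geometrically integral curve $\Gamma\supset\Delta$.
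* The support of $D_d$ does not contain $\Gamma$, and $D_d|_\Gamma\le\Delta$.

Put $D=\sum D_i$. The code $C_\Omega(\Delta,D_1,\dots,D_d,G)$ is the image of
$$H^0(X_k,\Omega^d(G-D))\longrightarrow H^0(\Gamma,\Omega^1(G-D_d))\longrightarrow k^\Delta,$$
where the first map is the Poincaré residue and the second takes residues at $\Delta$.

On a surface, [C1] allows all *sub-$\Delta$-convenient* pairs. These are the pairs without common component for which, at each geometric point $P$, the residue along the first divisor is $\mathcal O_P$-linear on $\Omega^2(-D)_P$ and is zero when $P\notin\Delta$. An admissible pair has this property, because the induced forms on $\Gamma$ have at most simple poles, all in $\Delta$.

A *differential code for $G$* means the code of an admissible tuple or, if $d=2$, of any sub-$\Delta$-convenient pair. The next proposition shows that the two families of nonzero codes agree.

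**Proposition 2.2.** *A nonzero code is a differential code for $G$ if and only if it has the form*
$$c*A(E),\qquad\text{with } E \text{ a divisor and } c\in B(G+E).$$
*Every such code comes from an admissible tuple.*

*Proof.* **Step 1. Necessity.** In both constructions, the residue maps $r_i:\Omega^d(-D)_{P_i}\to k$ are $\mathcal O_{P_i}$-linear, and $\sum r_i$ vanishes on global sections. The second fact is the residue formula on $\Gamma$, or the orthogonality theorem of [C1] for the zero divisor.

Choose a rational form $\omega$ generating $\Omega^d(-D)$ at every $P_i$. Put $E=(\omega)+D-G$ and $c_i=r_i(\omega)$. Then
$$H^0(\Omega^d(G-D))=L(E)\,\omega,\qquad H^0(\Omega^d(-D))=L(G+E)\,\omega .$$
Hence the code is $c*A(E)$, and $c\in B(G+E)$.

**Step 2. Sufficiency.** Apply Lemma 1.1 to $G+E$. By duality on $\Gamma$, the word $c$ is the residue vector of a nonzero form $\eta$ with $(\eta)\ge(G+E)|_\Gamma-\Delta$.

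Lift $\eta$ to an element $\omega$ of the stalk of $\Omega^d(-D_1-\dots-D_{d-1})$ at the generic point of $\Gamma$. As $\eta\ne0$, this element generates the stalk. So the support of $\Theta=(\omega)+D_1+\dots+D_{d-1}$ does not contain $\Gamma$, and $\Theta|_\Gamma=(\eta)$.

Put $D_d=G+E-\Theta$. Then $D_d|_\Gamma\le\Delta$ and $H^0(\Omega^d(G-D))=L(E)\omega$. The resulting code is $c*A(E)$. ∎

Step 1 uses only the linearity of residues on an invertible sheaf and the residue formula. Our lower bounds therefore apply to any construction with these two properties.

We write $s(G)$ for $s(\Delta,G)$ when $\Delta$ is fixed. The proposition has the following consequences.

* The number $s(G)$ depends only on the linear equivalence class of $G$.
* Taking $E=0$, every nonzero word of $B(G)$ spans a differential code. So $s(G)\le\dim B(G)$.
* A differential code on a subset of $\Delta$, extended by zeros, is a differential code on $\Delta$.

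Finally, if $W_1,\dots,W_g$ are differential codes for $G$, then
$$B(G)=A(E)*B(G+E)+W_1+\dots+W_g\quad\Longrightarrow\quad s(G)\le g+s(G+E).\tag{2}$$
Indeed, for $c\in B(G+E+E')$, (1) gives $A(E)*c*A(E')\subseteq c*A(E+E')\subseteq B(G)$.

## 3. The cost of increasing the divisor

We now compare $s(F)$ with $s(F+uE)$, where $E$ has no base point in $\Delta$. Let $z_{j+1}$ be the codimension of $A(E)*B(F+(j+1)E)$ in $B(F+jE)$. By (2),
$$s(F)\le s(F+uE)+z_1+\dots+z_u.\tag{3}$$

The $z_j$ are unchanged by extension of scalars, so we compute them over $\bar k$. Choose $\ell\in L(E)$ vanishing nowhere on $\Delta$, and put
$$V=\mathrm{ev}(\ell)^{-1}*A(E),\qquad A_j=\mathrm{ev}(\ell)^{-j}*A(F+jE).$$
Then $1\in V$ and $V*A_j\subseteq A_{j+1}$. The quotients $\bar A_j=A_j/A_{j-1}$ therefore form a graded module over $\operatorname{Sym}V$.

The orthogonal of $V*A_j^\perp$ is $\{a:V*a\subseteq A_j\}$, which lies in $A_j$. Hence
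$$z_j=\dim\{a\in\bar A_j: Va=0\}.\tag{4}$$
In other words, $z_j$ is the dimension of the socle in degree $j$.

**Lemma 3.1.** *For every divisor $F$, every very ample $H$ and every $J\ge1$,*
$$s(F)\le s(F+JH)+h^0(F+JH)-h^0(F+(J-1)H).$$

*Proof.* Take $E=H$ above, and choose $x\in L(H)$ such that the sections $x$ and $\ell$ have no common zero component. Write $L_j=L(F+jH)$, $h_j=\dim L_j$ and $\delta_j=\dim\bar A_j$.

The cokernel of $x/\ell:\bar A_j\to\bar A_{j+1}$ is a quotient of $L_{j+1}/(\ell L_j+xL_j)$. Since $\ell L_j\cap xL_j=\ell xL_{j-1}$, this last space has dimension $h_{j+1}-2h_j+h_{j-1}$. By (4),
$$z_j\le\delta_j-\delta_{j+1}+h_{j+1}-2h_j+h_{j-1}.$$
Sum over $1\le j<J$, and use $z_J\le\delta_J$ and $\delta_1\le h_1-h_0$. This gives $z_1+\dots+z_J\le h_J-h_{J-1}$, and (3) concludes. ∎

**Lemma 3.2.** *Let $E$ have no base point in $\Delta$, and let $t\ge1$. Suppose that $L(F+(j+1)E)=L(E)L(F+jE)$ for all $j\ge-t$. Then, for all $u\ge0$,*
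$$s(F)\le s(F+uE)+h^0(E)\,n/t.$$

*Proof.* **Step 1. A growth inequality.** Let $U$ be a finitely generated graded module over a polynomial ring in $v$ variables, generated in degree zero. We claim that
$$(e+1)\dim U_{e+1}\le(e+v)\dim U_e.\tag{5}$$
A monomial order on a free presentation gives a basis of $U$ consisting of monomials and closed under division. Join each basis monomial $m$ of degree $e+1$ to each of its divisors $m/x_i$, with weight the exponent of $x_i$ in $m$. The total weight at $m$ is $e+1$. The total weight at a monomial of degree $e$ is at most $e+v$. This proves (5).

**Step 2. Application to the socle.** Put $U_0=A_{-t}$ and $U_e=\bar A_{e-t}$ for $e\ge1$. By hypothesis, this module is generated in degree zero over $v=\dim V\le h^0(E)$ variables. The dimensions $m_e=\dim U_e$ have sum at most $n$.

For $e\ge1$, apply (5) to the quotient of $U$ by its socle in degree $e$. We obtain
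$$(e+v)\,z_{e-t}\le(e+v)m_e-(e+1)m_{e+1}.$$
The sum of the right-hand sides over $e\ge1$ is $m_1+v\sum_{e\ge1}m_e$. This is at most $vn$, because $m_1\le vm_0$. Therefore $t\sum_{j\ge1}z_j\le vn$, and (3) concludes. ∎

## 4. Realisation on a Mori dream space

In this section $\overline X$ is a Mori dream space, and we prove the upper bound in Theorem A. Lemma 3.1 is efficient for small divisors, and Lemma 3.2 for divisors that are large in the direction of $E$. An arbitrary $G$ can be very large in some directions and small or negative in others. The direction in which we increase it must therefore depend on $G$.

### 4.1. Setting

The Galois group acts on the Néron–Severi group of $\overline X$ through $\operatorname{Gal}(k_0/\mathbf F_q)$, for some finite extension $k_0$. By Lang's theorem and the vanishing of the Brauer group of a finite field, an invariant class over a finite field is represented by a divisor over that field. So every divisor over $k$ is algebraically equivalent to one over $k\cap k_0$.

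For each of the finitely many fields $k\cap k_0$, fix a finitely generated group $\Lambda$ of divisors over that field representing all these classes. Then $G\in\alpha+\Lambda$, with $\alpha$ algebraically trivial. It suffices to treat one $\Lambda$, with constants independent of $k$ and $\alpha$. Moving $\alpha$ and a basis of $\Lambda$ off $\Delta$ changes the rings and modules below only by graded isomorphisms.

Let $|\lambda|$ be the $\ell^1$-norm in this basis. We regard $\alpha+\Lambda$ as indexed by $\Lambda$ and write $|\alpha+\lambda|=|\lambda|$.

Choose $H\in\Lambda$ so ample that $H\pm e$ is base point free for every basis vector $e$, and $H+\beta$ is very ample for every algebraically trivial $\beta$. For $F$ in $\Lambda$ or in $\pm\alpha+\Lambda$, it follows that
$$F+JH\ \text{ is very ample whenever } J>|F|.\tag{6}$$
For a fixed divisor $M$ with $L(M)\ne0$, we also have
$$h^0(F)-h^0(F-M)=O\big((1+|F|)^{d-1}\big).\tag{7}$$
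Indeed, fix $Y$ in the linear system of $M$. The difference is at most $h^0(Y,F)$, which by (6) is at most $h^0(Y,(|F|+1)H)$. Only finitely many $M$ will occur.

Over $\bar k$, let $f_1,\dots,f_m$ be nonzero homogeneous generators of $R=\bigoplus_{\lambda\in\Lambda}L(\lambda)$, of degrees $w_1,\dots,w_m$.

**Lemma 4.1.** *There is $r_0$ such that, for every $\alpha\in\operatorname{Pic}^0(\overline X)$, the $R$-module $R_\alpha=\bigoplus_\lambda L(\alpha+\lambda)$ is generated in degrees of norm at most $r_0$.*

*Proof.* Let $T$ be an integral affine locally closed subvariety of $\operatorname{Pic}^0(\overline X)$, and let $\mathcal P$ be a Poincaré bundle on $\overline X\times T$. Choose a presentation
$$\mathcal O(-b_2H)^{\oplus n_2}\to\mathcal O(-b_1H)^{\oplus n_1}\to\mathcal P^{-1}\to0.$$
Restrict it to a fibre and dualise. This exhibits $R_\alpha$ as the kernel of the specialisation at $\alpha\in T$ of one homogeneous map $\varphi$ between finite free $R\otimes\mathcal O(T)$-modules.

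By generic freeness, $\operatorname{coker}\varphi$ is flat over a dense open subset of $T$. Over that subset the image is also flat, and $\ker\varphi$ commutes with specialisation. Finitely many homogeneous generators of $\ker\varphi$ then generate every $R_\alpha$ there. Noetherian induction finishes the proof. ∎

**Lemma 4.2.** *There are a complete simplicial fan in $\Lambda\otimes\mathbf R$, a generator in $\Lambda$ of each of its rays, and an integer $\kappa\ge1$ with the following property. Let $N_1,\dots,N_\rho$ be the generators of a maximal cone, and let*
$$F=\theta+\sum a_iN_i,\qquad\theta\in\alpha+\Lambda,\quad a_i\in\mathbf N.$$
*If $a_i\ge\kappa(1+|\theta|)$, then $L(F)=L(N_i)L(F-N_i)$.*

*Proof.* **Step 1. The fan.** For $T\subseteq\{1,\dots,m\}$, let $C_T$ be the cone spanned by the $w_j$ with $j\in T$. Define each $C_T$ by finitely many inequalities $\phi\ge0$, with $\phi$ integral and linear. Choose a complete rational simplicial fan such that none of these forms changes sign on any cone.

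On each ray choose a generator $N$ so divisible that, whenever $N\in C_T$, it is a combination of the $w_j$, $j\in T$, with coefficients in $\mathbf N$. Fix such combinations, and let $b\ge1$ bound all their coefficients.

**Step 2. Divisibility of monomials.** We may work over $\bar k$. By Lemma 4.1, $L(F)$ is spanned by products of a generator of $R_\alpha$ and a monomial $\prod f_j^{e_j}$ whose degree is
$$\lambda=\theta'+\sum a_lN_l,\qquad|\theta'|\le|\theta|+r_0.$$
Let $T=\{j:e_j\ge b\}$. If $N_i\in C_T$, this monomial is divisible by one of degree $N_i$, as required.

Otherwise, one of the forms defining $C_T$ satisfies $\phi(N_i)\le-1$. It is then nonpositive at all the $N_l$. Hence
$$-b\sum_j|\phi(w_j)|\le\phi(\lambda)\le\phi(\theta')-a_i.$$
For $\kappa$ large enough, this contradicts $a_i\ge\kappa(1+|\theta|)$. ∎

### 4.2. The direction attached to a divisor

By rounding down coordinates in a maximal cone, we can write each $F\in\alpha+\Lambda$ as
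$$F=\theta+\sum a_iN_i,\qquad a_i\in\mathbf N,\quad|\theta|\le r,$$
with $r$ a constant integer. Fix one such expression for each $F$. Put $t=\lceil n^{1/d}\rceil$, and attach to $F$ the data
$$I=\{i:a_i\ge t+\kappa(1+r+|H|)\},\qquad M=\sum_{i\in I}N_i,$$
$$F^\sharp=\sum_{i\in I}a_iN_i,\qquad F^\flat=F-F^\sharp.$$
The divisor $M$ belongs to a fixed finite set, and $|F^\flat|\le c_1t$ for a constant integer $c_1$.

Call a point *$F$-good* if it is a base point of no $N_i$ with $i\in I$. Lemma 4.2 has two consequences.

**(a)** *A point which is not $F$-good is a base point of both $F$ and $F+H$.* Apply the lemma with $\theta$ and with $\theta+H$.

**(b)** *If all points of $\Delta$ are $F$-good, then $s(F)\le s(F+uM)+O(n/t)$ for every $u\ge0$.* Removing the $N_i$, $i\in I$, one at a time gives $L(F+(j+1)M)=L(M)L(F+jM)$ for $j\ge-t$. So Lemma 3.2 applies.

### 4.3. Proof of the upper bound

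In Steps 1–3 we assume that all points of $\Delta$ are $G$-good. These steps use only that $\Delta$ has at most $n$ points. Let $I$ and $M$ be attached to $G$.

**Step 1. Choice of parameters.** Put
$$J=2c_1t+1,\qquad u_0=\kappa(1+r+J|H|),\qquad u=u_0+2n,$$
$$G_0=G^\flat+u_0M,\qquad G_1=G+uM,\qquad G_2=G_1+JH.$$
Both $J$ and $|G_0|$ are $O(t)$. For $0\le j\le J$ and all $b_i\ge0$, Lemma 4.2 gives
$$L\Big(G_0+jH+\sum_{i\in I}b_iN_i\Big)=L(G_0+jH)\prod_{i\in I}L(N_i)^{b_i}.\tag{8}$$

**Step 2. From $G$ to $G_2$.** We show that
$$s(G)\le s(G_2)+O(n/t+t^{d-1}).\tag{9}$$

*Step 2a. The case $h^0(M)=1$.* This includes $I=\varnothing$. Each $L(N_i)$, $i\in I$, is a line, so (8) gives $h^0(G_1+jH)=h^0(G_0+jH)$ for $0\le j\le J$. By Lemma 3.1 and (7),
$$s(G_1)\le s(G_2)+O(t^{d-1}).$$
Together with (b), this proves (9).

*Step 2b. The case $h^0(M)\ge2$.* Each point of $\Delta$ defines a nonzero linear form on $L(M)$. Partition $\Delta$ into blocks $\Delta_y$ according to proportionality of these forms. Let $\mathcal A$ be the algebra of words constant on each block. There is a word $w$ without zero coordinates such that $A(M)\subseteq w*\mathcal A$.

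For $y\ne y'$, some word of $A(M)$ vanishes on $\Delta_{y'}$ and nowhere on $\Delta_y$. Multiplying such words isolates each block, so
$$A(M)^{*n}=w^n*\mathcal A.$$
By (8), each of $A(G_1-nM)$, $A(G_1)$ and $A(G_2)$ is a product having $A(M)^{*n}$ as a factor. These three codes, and their duals, are therefore stable under $\mathcal A$. In particular, they are direct sums of their restrictions to the blocks. Moreover $A(G_1)=w^n*A(G_1-nM)$, so
$$B(G_1-nM)=w^n*B(G_1).\tag{10}$$

Put $g=\max_y\dim A(G_2)|_{\Delta_y}$. For $i\in I$, the code $A(N_i)|_{\Delta_y}$ is a line, since $A(M)|_{\Delta_y}$ is a line and $M-N_i$ has no base point in $\Delta$. Also, as $h^0(M)\ge2$, a nonzero element of $L(M)$ vanishes on $\Delta_y$. Using (8) and then (7), we get
$$g\le\max_y\dim A(G_0+JH)|_{\Delta_y}\le h^0(G_0+JH)-h^0(G_0+JH-M)=O(t^{d-1}).$$

Now let $W=A(JH)*B(G_2)$, a subspace of $B(G_1)$ that is stable under $\mathcal A$. Its restriction to each block has codimension at most $g$ in $k^{\Delta_y}$, because over $\bar k$ the code $A(JH)$ contains a word without zero coordinates.

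Choose $g$ generators of $B(G_1)/W$ on each block, allowing zeros. Add them across the blocks to obtain words $\gamma_1,\dots,\gamma_g\in B(G_1)$. Then
$$B(G_1)=W+\sum_{l=1}^g\mathcal A*\gamma_l.$$
Multiply by $w^n$. Since $w^n*\mathcal A\subseteq A(nM)$, relations (10) and (1) give
$$B(G_1-nM)=A(nM+JH)*B(G_2)+\sum_{l=1}^g\gamma_l*A(nM).$$
By (2), $s(G_1-nM)\le s(G_2)+g$. Together with (b), this proves (9).

**Step 3. The divisor $G_2$.** We have
$$G_2=(G^\sharp+uM)+(G^\flat+JH).$$
The first summand has no base point in $\Delta$, and the second is very ample by (6). So $G_2$ has no base point in $\Delta$, and all points are $G_2$-good by (a).

Let $M_2$ be the direction attached to $G_2$. In the expression
$$G_2^\sharp=(G^\sharp+uM)+(G^\flat-G_2^\flat+JH),$$
the second summand is again very ample, by the choice of $J$. So for any distinct points $P,P'$ of $\Delta$, some word of $A(G_2^\sharp)$ vanishes at $P'$ and not at $P$.

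For large $v$, the divisor $vM_2-G_2^\sharp$ has no base point in $\Delta$. Hence $A(vM_2)$ separates points in the same way, and taking products gives $A(nvM_2)=k^\Delta$. It follows that $B(G_2+nvM_2)=0$. By (b), $s(G_2)=O(n/t)$.

With (9), we conclude that $s(G)=O(n^{1-1/d})$.

**Step 4. Points which are not good.** Now let $\Delta$ be arbitrary, and let $\Delta_0$ be its set of $G$-good points. By (a),
$$B(G)=C_L(\Delta_0,G)^\perp\oplus k^{\Delta\smallsetminus\Delta_0}.$$
Steps 1–3 deal with the first summand.

Partition the remaining points according to which of $f_1,\dots,f_m$ vanish there. There are at most $2^m$ parts. For any $F$, the points of a part $\Delta'$ are either all $F$-good or all not $F$-good, since each $L(N_i)$ is spanned by monomials.

Let $j\ge1$ be the least integer for which the points of $\Delta'$ are $(G+jH)$-good. It exists by (a) and (6). By (a) applied to $G+(j-1)H$, these points are still base points of $G+jH$. So on $\Delta'$ we have
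$$B(G)=k^{\Delta'}=A(jH)*B(G+jH).$$
By (2) and Steps 1–3,
$$s(\Delta',G)\le s(\Delta',G+jH)=O(n^{1-1/d}).$$
Adding these boundedly many contributions proves the upper bound in Theorem A. ∎

## 5. Lower bounds

We construct $\Delta$ and $G$ for which no differential code has dimension greater than one. We work over $\overline{\mathbf F}_q$, and then take for $k$ a field of definition of $\Delta$ and $G$. Put $\iota=\dim\operatorname{Pic}^0(\overline X)$.

Infinitely many divisors $E$ must be excluded in Proposition 2.2, and the ground field is countable. Placing the points on a curve reduces the problem to finitely many conditions.

**Lemma 5.1.** *Let $\Gamma\subset\overline X$ be a smooth irreducible curve of genus $g$. Let $G$ satisfy $G\cdot\Gamma\ge2g-1$, and let $\mu>\iota$ be an integer. Let $\mathcal E$ be a set of divisors such that:*

1. *for every $E\in\mathcal E$, we have $E\cdot\Gamma\ge\mu$ and $L(G+E)\to H^0(\Gamma,G+E)$ is onto;*
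2. *the elements of $\mathcal E$ of bounded degree on $\Gamma$ lie in finitely many algebraic equivalence classes.*

*Put $n=G\cdot\Gamma+1-g+\mu-\iota$. Then, for $\Delta$ in a dense open subset of $\Gamma^n$,*
$$\dim B(G)\ge\mu-\iota,\qquad B(G+E)=0\ \text{ for all }E\in\mathcal E.$$

*Proof.* The first assertion follows from $\dim A(G)\le h^0(\Gamma,G)=G\cdot\Gamma+1-g$.

Suppose that $B(G+E)\ne0$. By condition 1 and duality on $\Gamma$, the class $K_\Gamma+\Delta-(G+E)|_\Gamma$ is effective. Its degree is
$$e=g-1+\mu-\iota-E\cdot\Gamma\le g-1-\iota.$$
Since $e\ge0$, condition 2 confines $E$ to finitely many cosets of $\operatorname{Pic}^0(\overline X)$. The class of $\Delta$ thus belongs to a fixed finite union of closed subsets of $\operatorname{Pic}^n(\Gamma)$, each of dimension at most $e+\iota\le g-1$.

As $n\ge g$, the map $\Gamma^n\to\operatorname{Pic}^n(\Gamma)$ is onto. A general $\Delta$ therefore avoids this union. ∎

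### 5.1. Optimality in Theorem A

Use the setting of §4.1, with $\Lambda$ representing the whole Néron–Severi group of $\overline X$.

**Step 1. The code.** Let $\mathcal E$ consist of the divisors $E_0=\alpha+\lambda$, with $\alpha$ any algebraically trivial divisor, such that
$$|\lambda|\le r_0+\max_j|w_j|,\qquad H^{d-1}\cdot E_0\ge1.$$
For large $a$, let $\Gamma$ be a general intersection of $d-1$ members of the linear system of $aH$. Put $G=daH$ and $\mu=a^{d-1}$.

By adjunction, $G\cdot\Gamma>2g-2$. Fujita vanishing gives $H^i(G+E_0-iaH)=0$ for $1\le i\le d-1$, uniformly in $E_0\in\mathcal E$. The Koszul resolution of $\Gamma$ then gives the surjectivity required in Lemma 5.1. Choose $\Delta$ as in that lemma, away from the zeros of the $f_j$. Its length is $O(a^d)$.

**Step 2. Its differential codes.** Consider $c*A(E)$ with $c\in B(G+E)$. If $h^0(E)\le1$, its dimension is at most one.

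Otherwise $H^{d-1}\cdot E>0$. By Lemma 4.1, $E$ is linearly equivalent to the sum of an effective class $\alpha+\lambda$, with $|\lambda|\le r_0$, and of some of the $w_j$. At least one of these terms has positive degree. Hence there is $E_0\in\mathcal E$ such that, up to linear equivalence, $E-E_0$ is the degree of a monomial $f$ in the $f_j$.

By (1), $c*\mathrm{ev}(f)\in B(G+E_0)=0$. Since $f$ vanishes nowhere on $\Delta$, we get $c=0$.

Thus $s(\Delta,G)=\dim B(G)\ge a^{d-1}-\iota$. As $\sigma_X$ is nondecreasing, this completes the proof of Theorem A. ∎

### 5.2. Arbitrary surfaces

Let $S$ be any surface. Call $E$ *movable* if $h^0(E)\ge2$ and its linear system has no fixed component. Such a divisor is nef.

By Fujita vanishing, choose ample divisors $H_0$ and $H$ such that $H_0-K_S$ is ample and, for every nef $N$, we have $H^1(H_0+N)=0$ and $H+N$ very ample.

**Proposition 5.2.** *Let $N$ be nef, and let $\mu>\iota$ be an integer with $N\cdot E\ge\mu$ for all movable $E$. Put $G=H_0+H+N$. Then there is $\Delta$, of length at most $G\cdot(H+N)+\mu+1$, such that $\dim B(G)\ge\mu-\iota$ and every differential code for $G$ has dimension at most one.*

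*Proof.* Take a smooth irreducible curve $\Gamma\sim H+N$, and let $\mathcal E$ be the set of movable divisors. We check the hypotheses of Lemma 5.1.

* We have $G\cdot\Gamma-(2g-2)=(H_0-K_S)\cdot\Gamma>0$.
* For $E\in\mathcal E$, we have $E\cdot\Gamma\ge\mu$ and $H^1(G+E-\Gamma)=H^1(H_0+E)=0$.
* Effective divisors of bounded degree on the ample curve $\Gamma$ lie in finitely many algebraic equivalence classes.

Choose $\Delta$ by that lemma. Let $c\in B(G+E)$ with $h^0(E)\ge2$. Removing the fixed part of $E$ gives $L(E)=fL(E_0)$, with $E_0$ movable and $f\in L(E-E_0)$. Then $c*\mathrm{ev}(f)\in B(G+E_0)=0$, so $c*A(E)=0$. ∎

*Proof of Theorem B.* Let $N$ be nef and not semiample. Over $\overline{\mathbf F}_q$, nef and big divisors on a surface are semiample ([Ar], [Ke, Corollary 0.3]). So $N^2=0$. Numerically trivial classes are torsion, so $N$ is not numerically trivial.

We claim that $N\cdot E\ge1$ for every movable $E$. Otherwise $N\cdot E=0$. The Hodge index theorem then shows that $E^2=0$ and that $N$ is numerically a positive rational multiple of $E$. A system without fixed components and of self-intersection zero is base point free. Hence $E$ is semiample, and so is $N$, a contradiction.

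Apply Proposition 5.2 to $aN$, with $\mu=a$. Because $N^2=0$, the length is $O(a)$, while the dual has dimension at least $a-\iota$. The upper bound $\sigma_S(n)\le n$ was noted in Section 2. ∎

*Proof of Corollary C.* For the first part, a surface with rational polyhedral nef cone on which all nef divisors are semiample is a Mori dream space. So Theorem A applies in that case, and Theorem B in the other.

For the second part, Totaro [To, Theorem 6.1] constructs, for every prime $p$, a smooth projective rational surface $S$ over $\overline{\mathbf F}_p$ with a curve of genus two that is nef and not semiample. The surface descends to a finite field, and Theorem B applies to it.

In dimension $d>2$, take $X=S\times\mathbf P^{d-2}$. Place $\Delta$ in $S\times\{\mathrm{pt}\}$ and pull back $G$ from $S$. A divisor class on $X$ is a pair $(E,e)$. Its functional code is zero if $e<0$, and is that of $E$ on $S$ if $e\ge0$. By Proposition 2.2, the differential codes for $G$ on $X$ and on $S$ coincide. ∎

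## 6. Realisation by a single differential code

We need one arithmetic fact. On a smooth projective geometrically integral curve over $k$ with a rational point $P_1$, every divisor class of sufficiently large degree contains a closed point. This is the effective Chebotarev theorem [Ro, Chapter 9], applied to the maximal unramified abelian cover in which $P_1$ splits completely.

*Proof of Theorem D.* **Step 1. The centre.** Choose $D_1,\dots,D_{d-1}$ and $\Gamma$ by applying Lemma 1.1 to $G$. By duality on $\Gamma$,
$$B(G)=\operatorname{res}_\Delta H^0(\Gamma,\Omega^1(G-\Delta)).\tag{11}$$
Let $H$ be ample and $m$ large. The class $mH|_\Gamma-\Delta$ contains a closed point $Z$. Its degree is large, so it lies outside $\Delta$ and outside the support of $G$.

By Serre vanishing, there is an effective $D_d\sim mH$ with $D_d|_\Gamma=\Delta+Z$. For the same reason, writing $D=\sum D_i$, the residue map
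$$H^0(X_k,\Omega^d(G-D))\longrightarrow H^0(\Gamma,\Omega^1(G-\Delta-Z))\tag{12}$$
is onto.

**Step 2. The divisors.** Blow up $Z$, and let $Y$ be the exceptional divisor. The local equations of the $D_i$ generate the maximal ideal at $Z$. Their strict transforms are therefore $\widetilde D_i=\pi^*D_i-Y$.

The first $d-1$ of them cut out the strict transform of $\Gamma$, which is isomorphic to $\Gamma$. On this curve, $\widetilde D_d$ cuts out $\Delta$. So the tuple is admissible and its intersection is exactly $\Delta$.

**Step 3. The code.** For a nonzero rational $d$-form $\omega$, we have $(\pi^*\omega)=\pi^*(\omega)+(d-1)Y$. Hence
$$(\pi^*\omega)-\pi^*G+\sum\widetilde D_i=\pi^*\big((\omega)-G+D\big)-Y.$$
The forms defining the differential code on $\widetilde X$ are thus the global sections of $\Omega^d(G-D)$ that vanish at $Z$. By (12), their residues on $\Gamma$ are exactly the global sections of $\Omega^1(G-\Delta)$. By (11), the code is $B(G)$. ∎

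## Conclusion

On a suitable blow-up, the duality between functional and differential codes is as exact as it is on a curve. On a fixed variety, the number of summands depends on the cones of divisors.

For surfaces, the undecided case is that of a nef cone which is not rational polyhedral and on which every nef divisor is semiample. Proposition 5.2 gives a necessary condition there. For an ample divisor $N$, let $\mu(N)$ be the least value of $N\cdot E$ with $E$ movable. Applying the proposition to the multiples of $N$ yields
$$\limsup_{n\to\infty}\frac{\sigma_S(n)}{\sqrt n}\ \ge\ \sup_{N\ \mathrm{ample}}\frac{\mu(N)}{\sqrt{N^2}}.$$

**Question.** *Is the finiteness of this supremum sufficient for $\sigma_S(n)=O(\sqrt n)$?*

## References

[Ar] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962).

[Ba] A. Barraud, *Dual of algebraic geometry codes from Hirzebruch surfaces*, arXiv:2509.07761.

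[Be] D. Berman, *The number of generators of a colength N ideal in a power series ring*, J. Algebra 73 (1981).

[C1] A. Couvreur, *Résidus de 2-formes différentielles sur les surfaces algébriques et applications aux codes correcteurs d'erreurs*, thesis, Université de Toulouse, arXiv:0905.2311.

[C2] A. Couvreur, *Sums of residues on algebraic surfaces and application to coding theory*, J. Pure Appl. Algebra 213 (2009), arXiv:0810.4112.

[C3] A. Couvreur, *Differential approach for the study of duals of algebraic-geometric codes on surfaces*, J. Théor. Nombres Bordeaux 23 (2011), arXiv:0905.2341.

[DGO] E. Davis, A. Geramita, F. Orecchia, *Gorenstein algebras and the Cayley–Bacharach theorem*, Proc. Amer. Math. Soc. 93 (1985).

[Fu] T. Fujita, *Vanishing theorems for semipositive line bundles*, in Lecture Notes in Math. 1016, Springer, 1983.

[GMS] D. Grant, J. D. Massman III, S. Srimathy, *Differential codes on higher dimensional varieties via Grothendieck's residue symbol*, arXiv:2009.09311.

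[Han] J. P. Hansen, *Linkage and codes on complete intersections*, Appl. Algebra Engrg. Comm. Comput. 14 (2003).

[Har] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000).

[Ke] S. Keel, *Basepoint freeness for nef and big line bundles in positive characteristic*, Ann. of Math. 149 (1999).

[Ok] S. Okawa, *On images of Mori dream spaces*, Math. Ann. 364 (2016).

[Po] B. Poonen, *Bertini theorems over finite fields*, Ann. of Math. 160 (2004).

[Ro] M. Rosen, *Number Theory in Function Fields*, Springer, 2002.

[St] H. Stichtenoth, *Algebraic Function Fields and Codes*, Springer, 1993.

[To] B. Totaro, *Moving codimension-one subvarieties over finite fields*, Amer. J. Math. 131 (2009), arXiv:0712.2049.
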